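\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dS}{\mathrm{dS}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\cs}{cs}
\DeclareMathOperator{\sn}{sn}

\title[CMC time without barriers]{CMC time without barriers:
the de Sitter and anti-de Sitter cases}
\author{Claude}
\date{Autonomous unpublished manuscript}

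\begin{document}

\begin{abstract}
Andersson, Barbot, B\'eguin and Zeghib proved that every maximal globally
hyperbolic spatially compact anti-de Sitter spacetime has a global constant
mean curvature (CMC) time function. They also proved that de Sitter
spacetimes of hyperbolic type have one near their initial singularity, and
that it is global in dimension $2+1$ and in the almost-fuchsian case. We give
a short proof of both theorems.

The CMC hypersurfaces are obtained as limits of a forced mean curvature flow.
In constant curvature, the maximum principle bounds the second fundamental
form along this flow. In a maximal spacetime, such a bound gives each
hypersurface a collar of definite width. These collars take the place of
barriers, and no study of regular domains or of the level sets of the
cosmological time is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the two main theorems of Andersson, Barbot,
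B\'eguin and Zeghib \cite{ABBZ2} on the existence of constant mean curvature
time functions in spacetimes of constant nonzero curvature.

The original proof is a barrier argument. The spacetime is first presented as
a quotient of a model domain, following Mess \cite{Mess} and Scannell
\cite{Sca}. The horizons of this domain and their support hyperplanes are then
analysed, in order to estimate the mean curvature of the level sets of the
cosmological time. Finally, these level sets, which are in general not $C^2$,
are used as barriers in a version \cite{ABBZ1} of Gerhardt's existence theorem
\cite{Ger}.

We replace these three steps by one direct argument. Starting from a Cauchy
hypersurface, we move it with normal speed proportional to $c-H$, where $H$ is
its mean curvature and $c$ is the value we wish to reach. The proof rests on
three observations.
\begin{itemize}
\item Because the ambient curvature is constant, the norm of the second
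fundamental form satisfies a closed differential inequality. It therefore
stays bounded, wherever the hypersurface goes and however nearly null it
becomes.
\item Because the spacetime is maximal, a Cauchy hypersurface with bounded
second fundamental form has a normal collar whose width depends only on the
bound. This gives both the height estimate and the gradient estimate.
\item In the anti-de Sitter case the speed decays exponentially. Hence the
flow is eventually trapped in the collar of one of its own hypersurfaces.
\end{itemize}
The de Sitter case requires in addition a starting hypersurface with $H<-1$,
and the same flow produces one. No existence theorem for hypersurfaces of
prescribed mean curvature is quoted. The tools are basic Lorentzian geometry,
the uniqueness of maximal developments, and Schauder theory.

Several ingredients come from earlier work. The flow, and the decay of its
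speed, are due to Ecker and Huisken \cite{EH}, who prove convergence in the
presence of barriers; Galloway and Ling \cite{GL} extended this to nonsmooth
barriers. Curvature bounds drawn from Simons' formula in Lorentzian space forms
go back to Cheng and Yau \cite{CY76} and Ishihara \cite{Ish}; see \cite{Eck}
for the flow in Minkowski space. Andersson \cite{And} used a bound on the
second fundamental form to continue a given CMC hypersurface of a flat
spacetime to a global foliation; compare \cite{AMT}. The idea of doing without
barriers, by solving the Cauchy problem from the hypersurfaces of the flow,
appears in the work of Chen and Wu \cite{CW} on asymptotically flat vacuum data
with small mean curvature. In our setting the uniform collars make a smallness
assumption unnecessary.

\subsection{CMC time functions}
Spacetimes are smooth, connected and time oriented, of dimension $n=m+1$. As in
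\cite{ABBZ1} we take $n\geq3$. (This is needed only in Lemma~\ref{l.past}; the
anti-de Sitter proof also works for $n=2$.) A \emph{Cauchy hypersurface} is met
exactly once by each inextendible causal curve, and a smooth spacelike Cauchy
hypersurface will be called a \emph{slice}. A spacetime of constant curvature
is \emph{MGHC} (maximal globally hyperbolic spatially compact) if it has a
compact slice, and admits no proper extension of constant curvature in which
this slice is still a Cauchy hypersurface. All its slices are then compact and
connected.

We keep the sign conventions of \cite{ABBZ2}. If $\nu$ is the future unit
normal of a spacelike hypersurface, the shape operator $B$, the second
fundamental form $\II$ and the mean curvature $H$ are given by
$$BX=-\nabla_X\nu,\qquad \II(X,Y)=\la BX,Y\ra,\qquad H=\tfrac1m\tr B .$$
Thus expanding hypersurfaces have $H<0$.

\begin{defi}
A \emph{CMC time function} on an open subset $U$ of a spacetime $M$ is a
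function $\tau_{cmc}:U\to\RR$ which increases strictly along future directed
causal curves, and whose nonempty levels $\tau_{cmc}^{-1}(c)$ are slices of $M$
with $H\equiv c$.
\end{defi}

\subsection{Statements of results}

\subsubsection{The anti-de Sitter case}
The first result is Theorem 1.5 of \cite{ABBZ2}. We rescale the metric so that
its curvature is $-1$.

\begin{theo}[see \S\ref{s.AdS}]\label{t.AdS}
Every MGHC spacetime $M$ of constant curvature $-1$ has a smooth CMC time
function $\tau_{cmc}:M\to\RR$, and this function is onto.
\end{theo}

\begin{remark}
The case $n=3$ was first proved in \cite{BBZ}. Trebeschi \cite{Tre} has
extended the theorem to noncompact Cauchy hypersurfaces, by solving an
asymptotic Plateau problem with the help of barriers and interior estimates.
For $H=0$, Seppi, Smith and Toulisse \cite{SST} solve that problem in any
codimension by a continuity method. These works take place in the model space,
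and one returns to $M$ through Mess's description. The proof below takes place
in $M$ and makes no use of its developing map.
\end{remark}

\subsubsection{The de Sitter case}
MGHC spacetimes of curvature $+1$ are called elliptic, parabolic or hyperbolic
according to the type of an associated M\"obius manifold. The definition is
recalled in \S\ref{ss.description}. The first two types have no CMC time
function \cite{ABBZ2}, and will not concern us. The second result contains
Theorem 1.9 of \cite{ABBZ2}.

\begin{theo}[see \S\ref{s.dS}]\label{t.dS}
Let $M$ be a hyperbolic MGHC spacetime of constant curvature $+1$, time
oriented so as to be future complete. There is a smooth CMC time function
$\tau_{cmc}$ from an open set $U\subset M$ onto $(-\infty,-1)$. The set $U$
contains the past of each level, so it is a neighbourhood of the past end of
$M$. Moreover, $U=M$ in each of the following cases:
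\begin{enumerate}
\item $M$ has dimension $2+1$;
\item $M$ is almost-fuchsian, that is, it has a slice whose principal
curvatures are all $<-1$.
\end{enumerate}
\end{theo}

\begin{remark}
Outside cases (1) and (2), the range obtained in \cite{ABBZ2} is
$(-\infty,\beta)$ for some $\beta\leq-1$. Here it is always $(-\infty,-1)$. For
each $\beta<-1$, the set $\{\tau_{cmc}<\beta\}$ is exactly the past of a slice.
The equality $U=M$ can fail for every $n\geq4$, see \cite[\S10.1.3]{ABBZ2}.
Case (1) goes back to \cite{BZ}.
\end{remark}

\section{Some general facts}

From now on $M$ is an MGHC spacetime of constant curvature $k=\pm1$. We write
$J^\pm$ for the causal future and past, and $I^\pm$ for the timelike future and
past.

\subsection{Globally hyperbolic spacetimes}
We shall use three standard facts.
\begin{itemize}
\item[(F1)] Every point of $M$ lies on a slice \cite{BS}.
\item[(F2)] Let $A,A'$ be compact subsets of a globally hyperbolic spacetime,
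with $A'\cap I^+(A)\neq\emptyset$. Among the future directed causal curves from
$A$ to $A'$ there is a longest one. It is a timelike geodesic, and it is
orthogonal to $A$ (resp.\ $A'$) if this set is a slice
\cite[Chapters 10 and 14]{ON}.
\item[(F3)] Let $S$ be a slice of $M$. Let $W$ be a spacetime of constant
curvature $k$ with a slice which is identified with $S$ and has the same first
and second fundamental forms. Then the identification extends to an isometric
embedding $W\to M$ preserving the time orientation. This is the uniqueness of
the maximal development, due to Choquet-Bruhat and Geroch \cite{CBG}; see
\cite[\S N.5.2]{Notes} for the constant curvature formulation.
\end{itemize}

\subsection{Normal deformations}
On a spacelike hypersurface, $\gamma$ denotes the induced metric, and
$\nabla^2$, $\Delta$ denote its Hessian and Laplacian. Put
$$V=|B|^2-km,\qquad\text{so that}\qquad V\geq m(H^2-k).$$
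Let $F_t$ be a family of spacelike embeddings with $\partial_tF=f\nu$. Then
$\nabla_t\nu=\nabla f$ and $\nabla_t\partial_iF=(\partial_if)\nu-fB\partial_iF$.
Commuting $\nabla_t$ and $\nabla_i$ on $\nu$ gives the usual variation formulas
\begin{equation}\label{e.variation}
\begin{gathered}
\partial_t\gamma=-2f\,\II,\qquad
\partial_tB=-\nabla^2f+fB^2-kf\,\Id,\\
m\,\partial_tH=-\Delta f+Vf .
\end{gathered}
\end{equation}
Since the ambient curvature is constant, $B$ is a Codazzi tensor. If
$\lambda_1,\dots,\lambda_m$ are its eigenvalues, the Gauss equation says that
the principal planes have sectional curvatures $k-\lambda_i\lambda_j$. Simons'
formula for Codazzi tensors \cite{CY77} therefore reads
\begin{equation}\label{e.simons}
\tfrac12\Delta|B|^2=|\nabla B|^2+m\la B,\nabla^2H\ra
+\sum_{i<j}(k-\lambda_i\lambda_j)(\lambda_i-\lambda_j)^2 .
\end{equation}
The last sum is equal to $|B|^4-mH\tr B^3+km(|B|^2-mH^2)$.

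\subsection{Collars}
Let $(\cs,\sn)$ stand for $(\cos,\sin)$ if $k=-1$, and for $(\cosh,\sinh)$ if
$k=1$. The next lemma is the only place where the maximality of $M$ is used
directly.

\begin{lemma}\label{l.collar}
Let $S$ be a slice. Let $I\ni0$ be an open interval such that
$E_r=\cs(r)\Id-\sn(r)B$ is invertible for all $r\in I$, at every point of $S$.
Then the map $(r,x)\mapsto\exp_x(r\nu)$ is defined on $I\times S$ and embeds it
in $M$, with induced metric
$$-dr^2+g_r,\qquad g_r=\gamma(E_r\,\cdot\,,E_r\,\cdot\,).$$
A spacelike hypersurface contained in this \emph{collar} is a slice of $M$ if
and only if it is the graph $\{r=u(x)\}$ of a smooth function $u:S\to I$.
\end{lemma}

\begin{proof}
Let $W$ be $I\times S$ with the metric $-dr^2+g_r$. Locally, $S$ is a
hypersurface of the quadric model of curvature $k$. There the normal
exponential map is $\cs(r)x+\sn(r)\nu(x)$, and it pulls the metric back to
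$-dr^2+g_r$. Hence $W$ has constant curvature $k$, and $\{0\}\times S$ has the
same fundamental forms as $S$. Since $S$ is compact, $r$ runs through all of
$I$ on each inextendible causal curve of $W$. So $\{0\}\times S$ is a slice of
$W$, and (F3) embeds $W$ in $M$. The lines $I\times\{x\}$ are the geodesics
normal to $S$, so the embedding is the normal exponential map.

An inextendible causal curve of $M$ meets $W$ in a union of arcs that are
inextendible in $W$. Each arc meets $S$, so there is exactly one arc. If the
graph of $u$ is spacelike, then $r-u$ changes sign along this arc, and is
strictly increasing near each of its zeros. Thus it has exactly one zero, and
the graph is a slice. Conversely, a slice contained in $W$ meets each line
$I\times\{x\}$ exactly once, and transversally, so it is a graph.
\end{proof}

A graph is spacelike when $|du|_{g_u}<1$. In that case
$\gamma=g_u-du\otimes du$, and in local coordinates on $S$ we have
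\begin{equation}\label{e.graph}
v:=-\la\nu,\partial_r\ra=(1-|du|_{g_u}^2)^{-1/2},\qquad
\II_{ij}=-v\,\partial_i\partial_ju+b_{ij}(x,u,du),
\end{equation}
where the $b_{ij}$ are smooth on the set $\{|du|_{g_u}<1\}$.

\subsection{From CMC slices to CMC time functions}
The arguments of this paragraph are classical; compare \cite{MT}, \cite{Ger}
and \cite[\S5]{ABBZ1}. Put
$$\cI=\RR\quad\text{if }k=-1,\qquad\qquad \cI=(-\infty,-1)\quad\text{if }k=1 .$$
In both cases $c^2>k$ for every $c\in\cI$.

\begin{lemma}\label{l.compare}
Let $c\in\cI$, and let $S,S'$ be slices with $H_{S'}\leq c\leq H_S$ everywhere.
Then $S'\subset J^-(S)$.
\end{lemma}

\begin{proof}
Otherwise $S'$ meets $I^+(S)$. By (F2) there is a longest causal curve from $S$
to $S'$, and it is a geodesic of length $\ell>0$ orthogonal to both. Let
$e_1,\dots,e_m$ be a parallel orthonormal frame normal to it, and let
$\phi(s)=e^{-cs}$, where $s$ is proper time. Averaging the second variation of
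length over the fields $\phi e_i$ gives
$$0\geq-\int_0^\ell(\phi'^2+k\phi^2)\,ds+H_S\,\phi(0)^2-H_{S'}\,\phi(\ell)^2 .$$
The boundary terms add up to at least
$c\,(\phi(0)^2-\phi(\ell)^2)=2c^2\int_0^\ell\phi^2$. Hence
$0\geq(c^2-k)\int_0^\ell\phi^2$, which is false.
\end{proof}

\begin{prop}\label{p.time}
Assume that for each $c\in\cI$ there is a slice $\Sigma_c$ with $H\equiv c$.
Then the $\Sigma_c$ are the levels of a smooth CMC time function
$\tau_{cmc}:U\to\cI$ on an open set $U$. This set contains $J^-(S)$ for every
slice $S$ whose mean curvature takes its values in $\cI$.
\end{prop}

\begin{proof}
By Lemma~\ref{l.compare}, $\Sigma_c$ is the only slice with $H\equiv c$. Fix
$c_0\in\cI$ and consider graphs in a collar of $\Sigma_{c_0}$. By
\eqref{e.variation}, the linearization of $u\mapsto mH$ at $u=0$ is
$-\Delta+V$. Here $V\geq m(c_0^2-k)>0$, so this operator is an isomorphism from
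$C^{2,\alpha}$ to $C^{0,\alpha}$. The implicit function theorem and elliptic
regularity give a smooth family $u_c$, for $c$ near $c_0$, whose graphs have
$H\equiv c$. By uniqueness these graphs are the $\Sigma_c$. The function
$w=\partial_cu_c|_{c=c_0}$ solves $-\Delta w+Vw=m$, so it is positive at its
minimum. Thus the $\Sigma_c$ with $c$ near $c_0$ smoothly foliate a
neighbourhood of $\Sigma_{c_0}$, and move to the future as $c$ increases.

It follows that the point where a given inextendible causal curve meets
$\Sigma_c$ moves continuously, and strictly to the future, as $c$ increases in
$\cI$. So the $\Sigma_c$ are disjoint, their union $U$ is open, and $c$ is a
smooth time function on $U$. Moreover, $U$ contains every point lying between
two of the $\Sigma_c$.

Let $S$ be as in the statement and let $p\in J^-(S)$. Lemma~\ref{l.compare}
gives $p\in J^-(\Sigma_c)$ for $c=\max H_S$. Choose a slice $S'$ through $p$,
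by (F1), and then $c'\in\cI$ with $c'\leq\min H_{S'}$. The same lemma gives
$\Sigma_{c'}\subset J^-(S')$, and so $p\in J^+(\Sigma_{c'})$. Hence $p\in U$.
\end{proof}

\section{Slices of bounded curvature}\label{s.bounded}

Given $K>0$, choose $\eps=\eps(K)>0$ such that $K|\sn(r)|<\cs(r)$ for
$|r|<3\eps$. By Lemma~\ref{l.collar}, \emph{every slice with $|B|\leq K$ has a
collar $\{|r|<3\eps\}$.} In this section we fix one such slice $S$, and $r$
denotes the coordinate on its collar. We first show that a normal deformation
cannot cross the collar faster than its speed.

\begin{lemma}[Height estimate]\label{l.height}
Let $F_t$, $t\geq t_0$, be a smooth family of spacelike embeddings of a closed
$m$-manifold into $M$, with $\partial_tF=f\nu$. Suppose that the image of
$F_{t_0}$ lies in $\{|r|\leq a\}$, that $\int_{t_0}^{t_1}\max|f|\,dt\leq b$,
and that $a+b<3\eps$. Then the image of $F_{t_1}$ lies in $\{|r|\leq a+b\}$.
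\end{lemma}

\begin{proof}
At a critical point of $r\circ F_t$ we have $\nu=\partial_r$, and therefore
$\partial_t(r\circ F)=f$. So, as long as the image stays in the collar, the
Lipschitz functions $\max r\circ F_t$ and $\min r\circ F_t$ have derivatives
bounded in absolute value by $\max|f|$ almost everywhere. The image thus stays
in the compact set $\{|r|\leq a+b\}$, and cannot leave the collar up to time
$t_1$.
\end{proof}

Next, a slice that is nearly null at some point would have a normal geodesic
which crosses the collar too quickly.

\begin{lemma}[Gradient estimate]\label{l.gradient}
Let $\Sigma\subset\{|r|\leq\eps\}$ be a slice with $|B|\leq K$, written as the
graph of a function $u$. Then $v$ and $\|u\|_{C^2}$ are bounded by a constant
depending only on $S$ and $K$.
\end{lemma}

\begin{proof}
The slice $\Sigma$ has its own collar of the same width. So it can be pushed
along its future normal geodesics for proper time $s\in[0,\eps]$, and this is a
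normal deformation with $f=1$. By Lemma~\ref{l.height}, these geodesics stay in
$\{|r|\leq2\eps\}$. Choose $A$ such that
$|\partial_rg_r(X,X)|\leq2A\,g_r(X,X)$ on this compact set. Along one of the
geodesics $(r(s),x(s))$ we have
$$\dot r(0)=v,\qquad \dot r^2=1+g_r(\dot x,\dot x),\qquad
\ddot r=-\tfrac12\,\partial_rg_r(\dot x,\dot x).$$
Hence $|\frac{d}{ds}\log\dot r|\leq A\dot r$. The total increase of $r$ is at
most $3\eps$, so $\dot r\geq ve^{-3A\eps}$ throughout. Integrating over
$[0,\eps]$ gives $3\eps\geq\eps ve^{-3A\eps}$, that is, $v\leq3e^{3A\eps}$.

Thus $(x,u,du)$ stays in a fixed compact subset of $\{|du|_{g_u}<1\}$. The
second derivatives of $u$ are then bounded by \eqref{e.graph}, since
$|B|\leq K$.
\end{proof}

\section{Curvature estimates along the mean curvature flow}\label{s.flow}

Fix a slice $S$ and a real number $c$. We consider the flow
\begin{equation}\label{e.flow}
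\partial_tF=f\nu,\qquad f=m(c-H),
\end{equation}
where $F_0$ is the inclusion of $S$. Write $S_t=F_t(S)$. For graphs in a
collar, \eqref{e.flow} is equivalent, up to tangential diffeomorphisms, to
$\partial_tu=f/v$. By \eqref{e.graph} this is a quasilinear parabolic equation
\begin{equation}\label{e.pde}
\partial_tu=\gamma^{ij}(x,u,du)\,\partial_i\partial_ju+b(x,u,du).
\end{equation}
So the flow has a unique short time solution from any slice (see \cite{Lie} for
the parabolic theory), and by Lemma~\ref{l.collar} this solution consists of
slices. Let $[0,T)$ be the maximal interval on which there is a solution
consisting of slices. By \eqref{e.variation}, its speed satisfies
\begin{equation}\label{e.speed}
\partial_tf=\Delta f-Vf .
\end{equation}

\begin{theo}\label{t.flow}
For every slice $S$ and every $c\in\RR$, we have $T=\infty$, and $|B|$ is
bounded uniformly in time. If moreover $\int_0^\infty\max|f|\,dt<\infty$, then
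$M$ contains a slice with $H\equiv c$.
\end{theo}

\begin{proof}
\emph{The curvature bound.} From \eqref{e.variation},
$$\tfrac12\partial_t|B|^2=m\la B,\nabla^2H\ra+f\tr B^3-kmHf .$$
Subtract \eqref{e.simons} and use $f+mH=mc$. This gives
$$\tfrac12(\partial_t-\Delta)|B|^2=-|\nabla B|^2-|B|^4+mc\tr B^3
-km\bigl(|B|^2-2mH^2+mcH\bigr).$$
The last two terms have degree at most three in $B$. Hence there is
$C_0=C_0(m,c)>0$ such that
\begin{equation}\label{e.B}
(\partial_t-\Delta)|B|^2\leq-2|\nabla B|^2-|B|^4+C_0 .
\end{equation}
By the maximum principle, $|B|\leq K:=\max\bigl(C_0^{1/4},\max_S|B|\bigr)$ on
$[0,T)$. In particular $f$ is bounded.

\medskip
\noindent\emph{Trapping in a collar.} Suppose that
$\int_0^T\max|f|\,dt<\infty$, which is automatic if $T<\infty$. Choose $t_0<T$
such that
$$\int_{t_0}^T\max|f|\,dt\leq\eps(K),$$
and apply \S\ref{s.bounded} to the collar of $S_{t_0}$. By
Lemma~\ref{l.height}, all the $S_t$ with $t\geq t_0$ lie in $\{|r|\leq\eps\}$.
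By Lemma~\ref{l.gradient}, they are graphs of functions $u(\cdot,t)$ for which
$v$ and the $C^2$ norm are uniformly bounded. So \eqref{e.pde} is uniformly
parabolic and $\partial_tu$ is bounded. By interpolation, $du$ is uniformly
H\"older continuous in $(x,t)$, and hence so are the coefficients of
\eqref{e.pde}. The Schauder estimates now bound all derivatives of $u$
uniformly on $[t_0,T)$.

\medskip
\noindent\emph{Conclusion.} If $T<\infty$, the $S_t$ converge smoothly, as
$t\to T$, to a spacelike graph. This graph is a slice by Lemma~\ref{l.collar},
so the flow can be continued, a contradiction. Thus $T=\infty$. If
$\int_0^\infty\max|f|\,dt<\infty$, there are times $t_j\to\infty$ with
$\max|f(\cdot,t_j)|\to0$. A subsequence of the $S_{t_j}$ converges smoothly to
a spacelike graph, which is a slice with $H\equiv c$.
\end{proof}

\section{CMC time functions in anti-de Sitter spacetimes}\label{s.AdS}

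\begin{proof}[Proof of Theorem \ref{t.AdS}]
Let $c\in\RR$, and run the flow \eqref{e.flow} from any slice. Since $k=-1$, we
have $V\geq m$. The maximum principle applied to \eqref{e.speed} gives
$$\max|f(\cdot,t)|\leq e^{-mt}\max|f(\cdot,0)| .$$
By Theorem~\ref{t.flow} there is a slice with $H\equiv c$.
Proposition~\ref{p.time} then provides a CMC time function from an open set $U$
onto $\RR$. As $\cI=\RR$, the set $U$ contains every slice, so $U=M$ by (F1).
\end{proof}

\section{CMC time functions in de Sitter spacetimes}\label{s.dS}

In this section $k=1$, and $M$ is as in Theorem~\ref{t.dS}. The potential $V$
is positive where $H<-1$, but may be negative elsewhere. Our main task is
therefore to find one slice with $H<-1$.

\subsection{Description of hyperbolic de Sitter spacetimes}
\label{ss.description}
We recall the meaning of the hypothesis; see \cite{KP}, \cite{Sca} and
\cite[\S7]{ABBZ2}. De Sitter space $\dS_n$ is identified with the space of open
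round balls in $\SS^m$, in such a way that balls grow along past directed
causal curves. Let $N$ be a simply connected M\"obius manifold of dimension
$m$, with developing map $d:N\to\SS^m$. A \emph{round ball} of $N$ is an open
set $D$ which $d$ maps homeomorphically onto an open round ball. It is
\emph{proper} if $d(\overline D)=\overline{d(D)}$. The proper round balls form a
future complete spacetime $\cB_0^+(N)$. The map $D\mapsto d(D)$ is a local
isometry from $\cB_0^+(N)$ to $\dS_n$, and the balls $D$ again grow along past
directed causal curves.

The assumption that $M$ is hyperbolic and future complete means that $M$ is a
quotient of $\cB_0^+(N)$, where $N$ is \emph{neither the sphere nor the sphere
minus a point}. We use it only through the next lemma, whose proof follows the
first part of that of \cite[Proposition 8.1]{ABBZ2}.

\begin{lemma}\label{l.past}
The past directed causal curves starting on a given slice of $M$ have bounded
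length.
\end{lemma}

\begin{proof}
Suppose that there are such curves with lengths tending to infinity. Along a
subsequence their initial points converge, and so lie in the past of a fixed
point. After extending the curves, we may assume that they all start at this
point. Lift them to curves in $\cB_0^+(N)$ going from a fixed ball $D$ to balls
$D_j\supset D$. By (F2), the points $d(D_j)$ leave every compact subset of
$\dS_n$. As these balls contain $d(D)$, their radii tend to $\pi$. Along a
subsequence, their complements therefore shrink to a point $q\in\SS^m$.

The sections $(d|_{D_j})^{-1}$ of $d$ all agree on $d(D)$. Two local sections
of $d$ which agree at a point agree on every connected set, containing that
point, on which both are defined. Since $m\geq2$, the intersection of two open
round balls is connected. So our sections patch together, and give a section
$\sigma:\SS^m\setminus\{q\}\to N$ with open image.

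As $N$ is not a punctured sphere, this image is not all of $N$, and has a
boundary point $z$. We must have $d(z)=q$, for otherwise continuity would give
$z=\sigma(d(z))$. Consider the local section, defined on a small ball around
$q$, which sends $q$ to $z$. It agrees with $\sigma$ at some point, hence on
the whole punctured ball. Thus $\sigma$ extends to $\SS^m$. The image of the
extension is open and compact, so $N$ is the sphere, a contradiction.
\end{proof}

\subsection{A slice with mean curvature less than $-1$}

\begin{prop}\label{p.start}
There is a slice of $M$ on which $H<-1$.
\end{prop}

\begin{proof}
Take any slice $S$, and run the flow \eqref{e.flow} with
$c<\min(-1,\min H_S)$. By Theorem~\ref{t.flow} it exists for all time, with
$|B|\leq K$. It is enough to show that $f(\cdot,t_j)\to0$ uniformly for some
sequence $t_j$.

We have $f<0$ initially, hence for all time by \eqref{e.speed}. So the curves
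$t\mapsto F_t(x)$ are timelike and past directed. Lemma~\ref{l.past} gives a
constant $L$ such that
\begin{equation}\label{e.length}
\int_0^\infty|f(x,t)|\,dt\leq L\qquad\text{for all }x\in S .
\end{equation}
Since $\partial_t\gamma=-2f\,\II$, it follows that
$\gamma_t\leq e^{2KL}\gamma_0$ for all $t$.

We bound $|\nabla f|$ by Bernstein's method. Equation \eqref{e.speed} and
Bochner's formula give
\begin{align*}
(\partial_t-\Delta)|\nabla f|^2={}&-2|\nabla^2f|^2
+2\,(f\,\II-\Ric_\gamma-V\gamma)(\nabla f,\nabla f)\\
&-2f\la\nabla f,\nabla|B|^2\ra .
\end{align*}
Here $f$, $B$ and $V$ are bounded, and so is $\Ric_\gamma$ by the Gauss
equation. Also $|\nabla f|^2\leq m|\nabla B|^2$. Hence the right hand side is
at most $C_1|\nabla B|^2$ for some constant $C_1>0$. By \eqref{e.B}, the
function $Q=|\nabla f|^2+C_1|B|^2$ satisfies
$$(\partial_t-\Delta)Q\leq C_1\bigl(C_0-|\nabla B|^2\bigr)
\leq C_1\bigl(C_0-\tfrac1m|\nabla f|^2\bigr).$$
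The last expression is negative wherever $Q>mC_0+C_1K^2$, so $Q$ is bounded by
the maximum principle.

The functions $f(\cdot,t)$ are therefore uniformly Lipschitz on the fixed
compact manifold $(S,\gamma_0)$. Integrating \eqref{e.length} over this
manifold, we find times $t_j$ with $f(\cdot,t_j)\to0$ in $L^1(S,\gamma_0)$. By
the Lipschitz bound, the convergence is uniform.
\end{proof}

\subsection{Proof of Theorem \ref{t.dS}}
Let $c<-1$. Run the flow \eqref{e.flow} from a slice $S$ with $H_S<-1$, and put
$a=\max(c,\max H_S)<-1$. As long as $H\leq-1$, we have $V\geq0$, so the
constant $m(c-a)\leq0$ is a subsolution of \eqref{e.speed}. The maximum
principle then preserves the inequality $f\geq m(c-a)$, which says that
$H\leq a$. By continuity, $H\leq a$ for all time. Hence
$V\geq m(a^2-1)>0$, and $\max|f|$ decays exponentially. By Theorem~\ref{t.flow}
there is a slice $\Sigma_c$ with $H\equiv c$.

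Proposition~\ref{p.time} now gives a CMC time function from an open set $U$
onto $(-\infty,-1)$. The set $U$ contains the past of every slice with $H<-1$,
and in particular the past of each $\Sigma_c$. This proves the first part of
the theorem.

For the second part we push a slice along its normals, as is done for
almost-fuchsian spacetimes in \cite{ABBZ2}. Suppose that $S$ is a slice with
principal curvatures $-\mu_1,\dots,-\mu_m$, and that at every point
\begin{equation}\label{e.criterion}
\mu_1,\dots,\mu_m>0\qquad\text{and}\qquad
\sum_{i=1}^m\frac{\mu_i-1}{1+\theta\mu_i}>0\quad\text{for all }\theta\in[0,1).
\end{equation}
The eigenvalues $\cosh r+\mu_i\sinh r$ of $E_r$ are positive for $r\geq0$, so
$S$ has a collar containing $[0,\infty)\times S$. By (F2), every point in the
future of $S$ lies on a normal geodesic, and so belongs to this collar. The
slice $\{r\}\times S$ has shape operator $-E_r^{-1}\partial_rE_r$. With
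$\theta=\tanh r$, its mean curvature is
$$H=-\frac1m\sum_i\frac{\mu_i+\theta}{1+\theta\mu_i}
=-1-\frac{1-\theta}{m}\sum_i\frac{\mu_i-1}{1+\theta\mu_i}<-1 .$$
Thus every point of $M$ lies in the causal past of a slice with $H<-1$, and
$U=M$. It remains to find a slice satisfying \eqref{e.criterion}.

\subsubsection{The three-dimensional case}
Let $m=2$, and take $S=\Sigma_c$ for some $c<-1$. Then $\mu_1+\mu_2=-2c>2$ and
$|B|^2=4c^2-2\mu_1\mu_2$. At a minimum point of $\mu_1\mu_2$ the function
$|B|^2$ is maximal, and \eqref{e.simons} gives
$$(1-\mu_1\mu_2)(\mu_1-\mu_2)^2\leq0 .$$
So at that point either $\mu_1\mu_2\geq1$, or $\mu_1=\mu_2$, in which case
$\mu_1\mu_2=c^2>1$. Hence $\mu_1\mu_2\geq1$ everywhere, and both $\mu_i$ are
positive. The sum in \eqref{e.criterion} equals
$$\frac{(1-\theta)(\mu_1+\mu_2-2)+2\theta(\mu_1\mu_2-1)}
{(1+\theta\mu_1)(1+\theta\mu_2)},$$
which is positive for $\theta\in[0,1)$.

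\subsubsection{The almost-fuchsian case}
By hypothesis there is a slice on which all the $\mu_i$ exceed $1$, and this
slice satisfies \eqref{e.criterion}. The proof of Theorem~\ref{t.dS} is
complete. \qed

\end{document}
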